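\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\UF}{\mathcal{U}^F}
\newcommand{\Op}{\mathcal{O}p}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[Destabilized parabolic bundles and dormant opers]{The range of the correspondence between Frobenius-destabilized parabolic bundles\\ and dormant opers}
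\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakabayashi stated, under several numerical hypotheses, that the stable parabolic bundles maximally destabilized by the $N$-th Frobenius morphism correspond to dormant opers of level $N$ and are finite in number. For $N=1$ we prove both assertions with no hypothesis. For $N\geq 2$ and rank at most $p$, we show that the opers form an open substack, which is the whole stack unless an explicit congruence holds. In odd characteristic we find the exact range of the correspondence for unpointed curves, and in rank two for all weights in positive genus. This determines the number of such bundles of rank two on a general pointed curve of genus at least two, for all weights and levels. We also show that both original assertions can fail for $N\geq 2$, even under the original hypotheses.
\end{abstract}

\maketitle
\tableofcontents

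\section{Introduction}

Let $\sX=(X,\{x_i\}_{i=1}^r)$ be a pointed smooth proper curve of genus $g$ over an algebraically closed field $k$ of characteristic $p>0$, with
\[
\kappa:=2g-2+r>0 .
\]
Fix integers $n\geq 2$ and $N\geq 1$, and put $q:=p^N$. Fix also a line bundle $\cL$ on the Frobenius twist $X^{(N)}$, and $\vec a=(a_1,\dots,a_r)$, where $a_i$ is a sequence of integers $0\leq a_i^{[1]}<\dots<a_i^{[n]}<q$.

By \cite[Theorem 4.5]{W1}, a parabolic bundle $E$ on $X^{(N)}$ with full flags and weights $\vec a/q$ is equivalent to its \emph{parabolic Frobenius pull-back} $V$. This is a bundle on $X$ with an action of the logarithmic differential operators of level $N-1$. One calls $E$ \emph{maximally destabilized} if $V$ has a filtration $0=V^n\subset\dots\subset V^0=V$ whose graded pieces $\gr^j=V^j/V^{j+1}$ are line bundles with
\begin{equation}\label{gap}
\deg \gr^j-\deg\gr^{j-1}=\kappa\qquad(1\leq j\leq n-1).
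\end{equation}
Let $\UF$ be the stack of stable maximally destabilized parabolic bundles of rank $n$, weights $\vec a/q$ and determinant $\cL$. Let $\Op$ be the stack of dormant $\mathrm{GL}_n^{(N)}$-opers on $\sX$ with exponents $\vec a$ and the corresponding determinant.

For $r=0$, $N=1$ and $p$ large, Joshi and Pauly \cite{JP} matched these two kinds of objects; see also \cite{JRXY}. Wakabayashi \cite[Theorem 6.4 and Corollary 6.6]{W1} states that $\UF\cong\Op$, and that $\UF(k)$ is finite, under the following hypotheses. Here $\bar a\in[0,p)$ denotes the residue of $a$ modulo $p$.
\begin{equation}\tag{H}\label{H}
\begin{gathered}
n\mid\deg\cL,\qquad \bar a_i^{[1]}\leq\dots\leq\bar a_i^{[n]}\ \text{ and }\ \sum_j a_i^{[j]}<q\ \text{ for all } i,\\
\sum_i\bigl(\bar a_i^{[n]}-\bar a_i^{[1]}\bigr)<\frac{n\kappa}{2}<\frac pn .
\end{gathered}
\end{equation}
The aim of the present paper is to find out when these two conclusions hold.

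The line bundle $V^{n-1}$ must have degree
\[
c:=\frac1n\Bigl(q\deg\cL+\sum_{i,j}a_i^{[j]}\Bigr)+\frac{(n-1)\kappa}{2}.
\]
Both stacks are empty if $c\notin\Z$, so \emph{we assume throughout that $c\in\Z$}. We call the data \emph{resonant} if there are $0<m<n$ and $m$-element subsets $I_1,\dots,I_r$ of $\{1,\dots,n\}$ such that
\begin{equation}\label{res}
mc-\binom m2\kappa\equiv\sum_{i=1}^r\sum_{j\in I_i}a_i^{[j]}\pmod p .
\end{equation}
We write $E_1$ for the parabolic pull-back of $E$ to $X^{(1)}$.

\begin{intthm}[cf. Theorems \ref{corr} and \ref{isol}]\label{A}
Suppose that $N=1$ or $n\leq p$.
\begin{itemize}
\item[(i)] Frobenius descent defines an open immersion $\iota:\Op\to\UF$. Its image consists of the bundles $E$ for which $E_1$ is semistable.
\item[(ii)] If $N=1$, then $\iota$ is an isomorphism and $\UF(k)$ is finite.
\item[(iii)] If the data are not resonant, then $\iota$ is an isomorphism.
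\item[(iv)] Let $g\geq2$. Suppose that $n=2$, or that the entries of each $a_i$ are distinct modulo $p$ (as they are if $\Op\neq\emptyset$). Then $\UF$ has dimension at least $g-1$ at every point outside $\Op$. Hence $\iota$ is an isomorphism whenever $\UF(k)$ is finite.
\end{itemize}
\end{intthm}

For $N\geq2$ the bound $n\leq p$ cannot be raised to $p+1$ (cf. Remark \ref{pplus}).

In two cases we obtain a necessary and sufficient condition. For $n=2$, put $d_i:=a_i^{[2]}-a_i^{[1]}$. Let $\lceil x\rceil'$ be the least integer that is $\geq x$ and prime to $p$. We call $\vec a$ \emph{exceptional} if, for some $1\leq s\leq N-1$ and some choice of $\delta_i\in\{d_i,q-d_i\}$, the number
\begin{equation}\label{w}
w:=\kappa+\frac{\sum_i\delta_i-\kappa}{p^s}-\sum_i\Bigl\lceil\frac{\delta_i}{p^s}\Bigr\rceil'
\end{equation}
is a nonnegative integer.

\begin{intthm}[cf. Theorems \ref{ranktwo} and \ref{unpointed}]\label{B}
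Let $p$ be odd and $N\geq2$.
\begin{itemize}
\item[(i)] Let $n=2$ and $g\geq1$. Then $\iota$ is an isomorphism for every $\sX$ of type $(g,r)$ if and only if $\vec a$ is not exceptional.
\item[(ii)] Let $r=0$, $n\leq p$ and $n\mid\deg\cL$ (for $n<p$ the last condition just says $c\in\Z$). Then $\iota$ is an isomorphism for every $X$ of genus $g$ if and only if $p\nmid g-1$.
\end{itemize}
When the condition fails, $\iota$ is not surjective for a general curve.
\end{intthm}

This leads to a complete count in rank two. If $p$ is odd and $p\nmid d_i$, let $\lambda_i$ be the odd element of $\{d_i,q-d_i\}$, and let $\lambda_i^{(s)}$ be its distance to $2p^s\Z$. Put
\begin{equation}\label{digits}
m_i^{(1)}:=\lambda_i^{(1)},\qquad m_i^{(s)}:=2\bigl\lfloor\lambda_i^{(s)}/p^{s-1}\bigr\rfloor+1\quad(2\leq s\leq N).
\end{equation}
With $\varepsilon_j:=2$ for $j=\ell/2$ and $\varepsilon_j:=1$ otherwise, put
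\[
W_\ell(\vec m):=\sum_{j=1}^{\lfloor\ell/2\rfloor}\Bigl(\frac{\varepsilon_j\ell}{4}\Bigr)^{g-1}\,
\frac{\prod_{i=1}^r\sin(m_ij\pi/\ell)}{\sin^{\kappa}(j\pi/\ell)} .
\]

\begin{intthm}[cf. \S\ref{SScount}]\label{C}
Let $p$ be odd, $n=2$, $g\geq2$ and $\sX$ general. If $\vec a$ is exceptional, then $\UF(k)$ is infinite. Otherwise it is empty when $p$ divides some $d_i$, and in all remaining cases
\[
\sharp\,\UF(k)=2^{2g}\,W_p(\vec m^{(1)})\prod_{s=2}^N W_{2p}(\vec m^{(s)}).
\]
The assertions about non-exceptional $\vec a$ hold in every genus.
\end{intthm}

The formula of \cite[Theorem 6.7]{W1} is the case where $N=1$, $\deg\cL$ is even and $\sum_id_i<\kappa<p/2$. What is new in Theorem \ref{C} is the comparison of $\UF$ with $\Op$. The number of opers comes from Wakabayashi's factorization theorem \cite{W2} and from Zhang's level reduction \cite{Zh}, which gave the product formula for $r=0$. For its relation to the generalized Verschiebung, see \cite{KW}.

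Our last result shows that neither conclusion follows from \eqref{H} when $N\geq2$.

\begin{intthm}[cf. Theorems \ref{inf}, \ref{three} and \ref{infzero}]\label{D}\mbox{}
\begin{itemize}
\item[(i)] Let $n=2$, $N\geq2$, $g\geq2$ and $p\geq8g-1$. On every curve of genus $g$ there are $2g+1$ marked points and data $\vec a,\cL$ satisfying \eqref{H} for which $\UF(k)=\Op(k)$ is infinite.
\item[(ii)] There are data satisfying \eqref{H}, with $n=3$ and $N=2$, for which $\iota$ is not surjective on a general pointed curve.
\item[(iii)] For every odd $p$, $N\geq2$ and $2\leq n\leq p$, there are an unpointed curve and a line bundle $\cL$ for which $\Op(k)$ is infinite.
\end{itemize}
\end{intthm}

In \cite{W1}, finiteness is deduced from \cite[Theorems B and C]{W2}. The current version of \cite{W2} asserts there that the moduli of opers is affine over the moduli of curves, and generically finite for $n=2$; this is compatible with Theorem \ref{D}. Part (iii) adapts an example of Osserman \cite{Oss}.

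We do not obtain a numerical necessary and sufficient condition in every case. For $N\geq2$ the question remains open when $n\geq3$ and $r>0$, when $g=0$, and when $p=2$. In those cases Theorem \ref{A} gives sufficient conditions for $n\leq p$.

\subsection*{Notation and Conventions}
We put $D:=\sum_ix_i$ and $\Omega:=\Omega_{X/k}(D)$, so $\deg\Omega=\kappa$. Relative Frobenius morphisms are written $F^s:X\to X^{(s)}$, and we use them to identify the points of all the twists. For a parabolic bundle, $\deg$ and $\mu$ denote the parabolic degree and slope, whereas the determinant is that of the underlying bundle. The fractional part of $x$ is $\{x\}$. For a stack $\mathcal Y$, the set of isomorphism classes of its $k$-points is written $\mathcal Y(k)$.

\section{Parabolic bundles and their Frobenius pull-backs}

This section restates parabolic Frobenius descent in terms of root stacks. In this form the intermediate pull-backs are defined with no condition on the digits of $\vec a$.

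\subsection{Root stacks and gradings}
For $0\leq s\leq N$, let $\fX_s$ be the stack obtained from $X^{(s)}$ by taking $p^s$-th roots of the marked points. Frobenius induces flat surjections
\[
X=\fX_0\to\fX_1\to\dots\to\fX_N .
\]
Vector bundles on $\fX_s$ are the same as parabolic bundles on $X^{(s)}$ with weights in $p^{-s}\Z\cap[0,1)$ (cf. \cite{BV}). For a bundle $E$ on $\fX_N$ we write $E_s$ for its pull-back to $\fX_s$, and $V:=E_0$. A line bundle $M$ with weights $b_i/q$ pulls back to $(F^{N*}M)(\sum b_ix_i)$. Since parabolic bundles are locally sums of line bundles, $V$ is the parabolic Frobenius pull-back of \cite{W1}.

Locally on $X$, choose an \'etale coordinate $t$ with divisor $D$. Declaring $t$ to have degree $1$ and $\cO_{X^{(s)}}$ degree $0$ gives a $\Z/p^s$-grading of $\cO_X$, and $\fX_s$ is locally the quotient by the corresponding action of $\mu_{p^s}$. So $E$ is locally the bundle $V$ with a $\Z/q$-grading, and $E_s$ is obtained by reducing degrees modulo $p^s$. At a marked point, a homogeneous basis vector of degree $-a$ has \emph{exponent} $a$ and contributes the weight $\{a/q\}$.

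For $j<q$, let $\theta_j$ act on the part of degree $m$ by $\binom mj$. Up to nonzero constants, these are the basic operators $\partial^{\langle j\rangle}$ of the sheaf $\cD^{(N-1)}$ of logarithmic differential operators. In particular $\theta_1=\nabla(t\partial_t)$, where $\nabla$ is the underlying logarithmic connection. By \cite[Theorem 4.5 and Lemma 6.5]{W1}, this identifies parabolic bundles of weights $\vec a/q$ with $\cD^{(N-1)}$-bundles of exponents $\vec a$ and vanishing $p^N$-curvature, also in families.

We say that a subbundle $G\subset V$ \emph{descends to level $s$} if it comes from a subbundle of $E_s$. Equivalently, $G$ is graded modulo $p^s$, or is preserved by all $\theta_j$ with $j<p^s$. This can be tested at the generic point of $X$. The exponents of $G$ modulo $p^s$ at each $x_i$ then form a submultiset of those of $V$, and
\begin{equation}\label{cong}
\deg G\equiv\text{(the sum of all exponents of $G$)}\pmod{p^s}.
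\end{equation}
Pull-back from $\fX_s$ to $X$ multiplies degrees by $p^s$.

\begin{lemma}\label{beta}
Suppose that a subbundle $G\subset V$ descends to level $s<N$. Then $\theta_{p^s}$ induces an $\cO_X$-linear map
\[
\beta_s:G\to(V/G)\otimes\Omega^{\otimes p^s}=(V/G)\otimes F^{s*}\bigl(\Omega_{X^{(s)}/k}(D)\bigr).
\]
It descends to $\fX_s$, and it vanishes if and only if $G$ descends to level $s+1$.
\end{lemma}

\begin{proof}
Operators of order $<p^s$ preserve $G$. Hence the map $G\to V/G$ given by an operator of order $p^s$ is linear and depends only on the symbol. This defines $\beta_s$. It descends because $\theta_{p^s}$ preserves degrees. By Lucas' theorem the functions $\binom mj$ with $j\leq p^s$ separate the classes $m$ modulo $p^{s+1}$, which gives the last assertion.
\end{proof}

\subsection{Euler characteristics}
For bundles $G,H$ on $\fX_s$, put $\chi(G,H):=\dim\mathrm{Hom}(G,H)-\dim\mathrm{Ext}^1(G,H)$. Riemann--Roch for the bundle underlying $G^\vee\otimes H$ reads
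\begin{equation}\label{RR}
\chi(G,H)=\mathrm{rk}(G)\,\mathrm{rk}(H)\bigl(\mu(H)-\mu(G)+1-g\bigr)-\sum_{i=1}^r\sum_{\alpha,\alpha'}\{\alpha'-\alpha\},
\end{equation}
where $\alpha$ and $\alpha'$ run over the weights of $G$ and $H$ at $x_i$, with multiplicity. The stack $\Bun(\fX_s)$ of vector bundles is smooth of dimension $-\chi(G,G)$ at $G$.

\section{Maximally Frobenius-destabilized bundles}

Here we prove Theorem \ref{A}. Throughout the section, $N=1$ or $n\leq p$.

\subsection{The locus of opers}
A family over a $k$-scheme $S$ is called maximally destabilized if $V$ has a filtration by subbundles on $X\times S$ satisfying \eqref{gap} on all fibers. A line bundle of negative degree on the fibers has no nonzero section. Therefore the filtration is unique and is preserved by isomorphisms.

For the same reason, the linear map $V^j\to(V/V^{j-1})\otimes\Omega$ induced by $\nabla$ is zero. So $\nabla V^j\subset V^{j-1}\otimes\Omega$, and we obtain Kodaira--Spencer maps
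\[
\mathrm{ks}_j:\gr^j\to\gr^{j-1}\otimes\Omega\qquad(1\leq j\leq n-1).
\]
Source and target have the same degree. On each geometric fiber, $\mathrm{ks}_j$ is thus either zero or an isomorphism, and it is zero exactly when $V^j$ descends to level $1$.

The oper condition \cite[Definition 5.1]{W1} asks that $\cD^{(N-1)}_{<n-j}\otimes V^{n-1}\to V^j$ be an isomorphism for all $j$. It implies \eqref{gap}. Since $N=1$ or $n\leq p$, the sheaf $\cD^{(N-1)}_{<n}$ has the local basis $1,\theta_1,\dots,\theta_1^{n-1}$. Hence \emph{a dormant oper is the same as a maximally destabilized bundle all of whose maps $\mathrm{ks}_j$ are isomorphisms}. The determinant conditions agree, because $\det V=(F^{N*}\det E)(\sum_{i,j}a_i^{[j]}x_i)$. The residue of an oper at $x_i$ is diagonalizable and has a cyclic vector, so its exponents are distinct modulo $p$.

\begin{thm}[cf. Theorem \ref{A}, (i)--(iii)]\label{corr}\mbox{}
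\begin{itemize}
\item[(i)] If $E$ defines a dormant oper, then $E_s$ is stable for $1\leq s\leq N$. The resulting morphism $\iota:\Op\to\UF$ is an open immersion onto the locus where $E_1$ is semistable.
\item[(ii)] If $N=1$, then $\iota$ is an isomorphism and $\UF(k)$ is finite.
\item[(iii)] If the data are not resonant, then every maximally destabilized bundle defines a dormant oper.
\end{itemize}
\end{thm}

\begin{proof}
(i) A subbundle of $E_s$ pulls back to a $\nabla$-invariant subbundle of $V$, so stability follows from Lemma \ref{stab} below. By the discussion above, $\Op$ is the full substack of $\UF$ on which no $\mathrm{ks}_j$ has a zero. This is an open condition on the base, as $X$ is proper. If $\mathrm{ks}_j=0$ at a geometric point, then $V^j$ descends to a subbundle of $E_1$, and it destabilizes $E_1$ because $\mu(V^j)>\mu(V)$.

(ii) Here $E_1=E$, so $\iota$ is an isomorphism by (i). Finiteness of dormant opers of level one is known under restrictions on $p$ (cf. \cite{JP,W3}); the following argument needs none.

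The determinant fixes the $n$-th power of $M:=V^{n-1}$, which leaves finitely many choices for $M$. For fixed $M$ we have $V=\cD^{(0)}_{<n}\otimes M$, and the oper connections compatible with this identification are parametrized by an affine scheme of finite type. The dormant ones form a closed subscheme. It suffices to show that this subscheme is proper.

Let $R\supset k$ be a discrete valuation ring with uniformizer $\varpi$, and take a dormant oper over its fraction field. Locally it is given by the monic operator $P$ of order $n$ in $\theta_1$ that kills a generator of $M$. Dormancy gives $\theta_1^p-\theta_1=P'P$ with $P'$ monic. Let $\cO$ be the local ring of $X_R$ at the generic point of the closed fiber. Choose $u,u'\geq0$ minimal such that $\varpi^uP$ and $\varpi^{u'}P'$ have coefficients in $\cO$. Their reductions are nonzero elements of the skew polynomial ring $(\cO/\varpi)[\theta_1]$, which is a domain. Hence $u=u'=0$. The connection thus has no pole along the closed fiber and extends over $R$.

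(iii) If $\mathrm{ks}_{n-m}=0$, then $V^{n-m}$ descends to level $1$. It has rank $m$ and degree $mc-\binom m2\kappa$, so \eqref{cong} gives \eqref{res}.
\end{proof}

We used the following standard fact (cf. \cite{JP,JRXY,Sun}).

\begin{lemma}\label{stab}
Let $(V,\nabla)$ be a bundle with a logarithmic connection and a full flag satisfying $\nabla V^j\subset V^{j-1}\otimes\Omega$. Suppose that all $\mathrm{ks}_j$ are nonzero and that $\deg\gr^j$ increases strictly with $j$. Then $\mu(G)<\mu(V)$ for every $\nabla$-invariant subbundle $0\neq G\neq V$.
\end{lemma}

\begin{proof}
Give $G$ the induced filtration. The map $\mathrm{ks}_j$ embeds $\gr^jG$ in $\gr^{j-1}G\otimes\Omega$. So $\gr^jG\neq0$ exactly for $0\leq j<m$, where $m=\mathrm{rk}(G)$. Therefore $G$ embeds in $V/V^m$, and $\mu(G)\leq\mu(V/V^m)<\mu(V)$.
\end{proof}

\subsection{The dimension of the complement}
Let $\cW$ be the stack of all maximally destabilized bundles with the given weights and degree, with neither stability nor the determinant imposed. Let $\cW'\subset\cW$ be the closed substack on which some $\mathrm{ks}_j$ vanishes. For $E\in\cW'(k)$, the $V^j$ with $\mathrm{ks}_j=0$ descend to a filtration of $E_1$. Denote its graded pieces by $A_1,\dots,A_h$, starting from the subbundle, so that $h\geq2$. Each $A_j$ defines a dormant oper of level one, and is therefore stable. Let $\gamma$ be the number of triples $(i,u,v)$ with $u<v$ and $a_i^{[u]}\equiv a_i^{[v]}\pmod p$.

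\begin{prop}\label{dim}
We have $\dim_E\cW'\geq h(g-1)+\gamma-\sum_{j<l}\chi(A_l,A_j)$.
\end{prop}

\begin{proof}
Let $\mathcal Z$ classify line bundles $M_1,\dots,M_h$ of degree $0$ on $X^{(1)}$, together with a filtered bundle on $\fX_1$ whose graded pieces are identified with the $A_j\otimes M_j$. This is a tower of stacks of extensions over a product of $h$ Picard stacks, each of dimension $g-1$. So $\mathcal Z$ is smooth of dimension $h(g-1)-\sum_{j<l}\chi(A_l,A_j)$.

By \eqref{RR}, $\dim_E\Bun(\fX_N)-\dim_{E_1}\Bun(\fX_1)=\gamma$. Since these stacks are smooth,
\[
\mathcal P:=\Bun(\fX_N)\times_{\Bun(\fX_1)}\mathcal Z
\]
has dimension at least $\dim\mathcal Z+\gamma$ at the point given by $E$.

Near this point, the oper filtrations of the $A_j$ define a morphism $\mathcal P\to\cW'$. It is injective on automorphism groups. It also has finite fibers: a point of $\cW'$ determines the filtration of $E_1$, hence each $M_j$ up to torsion of order dividing $\mathrm{rk}(A_j)$, and the identifications are unique up to $\mathrm{Aut}(M_j)$ because $A_j$ is simple. The inequality follows.
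\end{proof}

\begin{thm}[cf. Theorem \ref{A}, (iv)]\label{isol}
Let $g\geq2$ and $n\leq p$, and suppose that $n=2$ or $\gamma=0$. Then $\dim_E\UF\geq g-1$ for every $E\in\UF(k)\setminus\Op(k)$. If such an $E$ exists, then $\UF(k)$ is infinite.
\end{thm}

\begin{proof}
Suppose first that $\gamma=0$. Fix $j<h$, and put $B:=\bigoplus_{l>j}A_l$, $u:=\mathrm{rk}(A_j)$ and $v:=\mathrm{rk}(B)$. By \eqref{gap}, $\mu(A_j)-\mu(B)=(u+v)\kappa/2p$. By Lemma \ref{cyc} below, each marked point contributes at least $uv(u+v)/2p$ to the last sum in \eqref{RR}. Hence
\[
-\chi(B,A_j)\geq uv\Bigl(g-1-\frac{(u+v)(\kappa-r)}{2p}\Bigr)=uv(g-1)\Bigl(1-\frac{u+v}{p}\Bigr)\geq0 .
\]
If $n=2$, each marked point contributes either at least $1/p$ to that sum, or $1$ to $\gamma$. So $\gamma-\chi(A_2,A_1)\geq(g-1)(1-2/p)\geq0$.

In both cases Proposition \ref{dim} gives $\dim_E\cW\geq2(g-1)$. Stability is open, and fixing the determinant lowers the dimension by at most $g-1$. This proves the bound. The last assertion follows because objects of $\UF$ have finite automorphism groups.
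\end{proof}

\begin{lemma}\label{cyc}
Let $I,J\subset\Z/p$ be disjoint, with $u$ and $v$ elements. Then
\[
\sum_{a\in I,\,b\in J}\overline{a-b}\ \geq\ \frac{uv(u+v)}2 .
\]
\end{lemma}

\begin{proof}
Deleting from the cycle $\Z/p$ the elements outside $I\cup J$ does not increase any oriented distance. So we may assume that $I\sqcup J$ is a cycle of length $m=u+v$. The sum over $a\in I$ and all $b$ is then $um(m-1)/2$, and the sum over $a,b\in I$ is $mu(u-1)/2$. The difference is $uvm/2$.
\end{proof}

\section{Dormant opers of rank two}

From now on $p$ is odd. The constructions in the later sections need opers of rank two with arbitrary exponent differences prime to $p$. We obtain them from the enumeration, which we record here in the pointed case.

\subsection{The factorization theorem}
Let $\Lambda$ be the set of odd integers in $(0,q)$ that are prime to $p$. It is a set of representatives for $(\Z/q)^\times/\{\pm1\}$. We use two results of Wakabayashi.
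\begin{itemize}
\item \cite[Theorem C]{W2}. Let $\vec\lambda\in\Lambda^r$. On a general $\sX$, the dormant $\mathrm{PGL}_2^{(N)}$-opers with exponent differences $\pm\lambda_i$ are finite in number. Their number $D_g(\vec\lambda)$ is computed from any connected trivalent graph of genus $g$ with $r$ legs labeled by $\vec\lambda$: it is the sum, over all labelings of the inner edges by $\Lambda$, of the product over the vertices of the three-point numbers $D_0$.
\item \cite[Proposition 5.3, (i)]{W1}. If $n=2$, $c\in\Z$ and $p\nmid d_i$ for all $i$, then each dormant $\mathrm{PGL}_2^{(N)}$-oper with exponent differences $\pm d_i$ comes from exactly $2^{2g}$ elements of $\Op(k)$.
\end{itemize}

Let $T\subset(0,1)^3$ be the open tetrahedron defined by the three strict triangle inequalities and $y_1+y_2+y_3<2$. The next classification is also due to Wakabayashi \cite{W2}. We derive it from Theorem \ref{corr}, in the normalization used here.

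\begin{prop}\label{threept}
For $(g,r)=(0,3)$, we have $D_0(\vec\lambda)=1$ if $\vec\lambda^{(s)}/p^s\in T$ for all $1\leq s\leq N$, and $D_0(\vec\lambda)=0$ otherwise.
\end{prop}

\begin{proof}
Consider parabolic bundles of rank two with underlying degree $0$ and weights $(0,y_i)$, where $0<y_i<1$. We claim that a stable one exists if and only if $\vec y\in T$, and that it is then unique. If $\vec y\in T$, then $\cO^{\oplus2}$ with three distinct lines is stable. Conversely, let $H$ be stable. Let $G$ be either $\cO$ with weight $y_i$ at one point $x_i$ and $0$ at the others, or $\cO(-1)$ with weights $y_1,y_2,y_3$. Then $\chi(G,H)=1$ by \eqref{RR}, so $\mu(G)<\mu(H)$. These four inequalities define $T$. Uniqueness holds because $\chi(H,H')=1$ for any two bundles of this type.

Now let $E$ have weights $(0,\lambda_i/q)$ and trivial determinant. Write $\lambda_i=2p^sk_i\pm\lambda_i^{(s)}$. After a twist by a line bundle on $\fX_s$, the bundle $E_s$ has weights $(0,\lambda_i^{(s)}/p^s)$ and underlying degree $0$. If $E$ defines an oper, then all $E_s$ with $s\geq1$ are stable. So the stated conditions hold and $E$ is unique.

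Conversely, assume the conditions, and let $E$ be the stable bundle. Suppose that $E_{s+1}$ is stable and $E_s$ is not, for some $s\geq1$. Take a line subbundle $M\subset E_s$ with $\mu(M)\geq\mu(E_s)$. It does not descend to level $s+1$, so Lemma \ref{beta} gives a nonzero map $M\to(E_s/M)\otimes\cO_{\mathbb P^1}(1)$. Thus $\chi(M,E_s/M)\geq0$ and $\chi(M,E_s)\geq1$. Then $M$ maps nontrivially to the stable bundle with the same weights and degree as $E_s$, which is impossible.

Hence $E_1$ is stable. As $\deg V=\sum\lambda_i$ is odd, $V$ has a line subbundle $M$ with $\deg M>\deg V/M$. It does not descend to level $1$, so $\beta_0\neq0$. The difference of the degrees is therefore $1=\kappa$, and $V$ is an oper.
\end{proof}

\subsection{The number of opers}

\begin{prop}\label{count}
Let $n=2$ and $p\nmid d_i$ for all $i$. For general $\sX$,
\[
\sharp\,\Op(k)=2^{2g}\,W_p(\vec m^{(1)})\prod_{s=2}^NW_{2p}(\vec m^{(s)}).
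\]
This number is positive if $g\geq1$.
\end{prop}

\begin{proof}
We follow the method of \cite{Zh}, keeping track of the legs. Put $\ell_1:=p$ and $\ell_s:=2p$ for $s\geq2$. The number $\lambda^{(s)}$ determines, and is determined by, the pair $(\lambda^{(s-1)},m^{(s)})$. So \eqref{digits} identifies $\Lambda$ with the set of sequences of odd integers $m^{(s)}\in(0,\ell_s)$.

Suppose that $s\geq2$ and $\vec\lambda^{(s-1)}/p^{s-1}\in T$. The union $\Pi$ of the planes $y_1\pm y_2\pm y_3\in2\Z$ misses $T$ and contains the boundary of $pT$. It is invariant under the reflections $y_i\mapsto2b-y_i$ with $b\in\Z$. A product of these reflections sends the points $\vec\lambda^{(s-1)}/p^{s-1}$ and $(\frac12,\frac12,\frac12)$ of $T$ to $\vec\lambda^{(s)}/p^{s-1}$ and $\vec m^{(s)}/2$. The segment joining the last two points thus misses $\Pi$. Hence $\vec\lambda^{(s)}/p^s\in T$ if and only if $\vec m^{(s)}/2p\in T$.

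The condition of Proposition \ref{threept} is therefore that $\vec m^{(s)}/\ell_s\in T$ for all $s$, and $D_g(\vec\lambda)$ is a product of $N$ independent graph sums.

Fix $\ell\in\{p,2p\}$. For odd $m\in(0,\ell)$ and $1\leq j\leq\ell/2$, put $S_{mj}:=(4/\varepsilon_j\ell)^{1/2}\sin(mj\pi/\ell)$. The $\mathfrak{sl}_2$ Verlinde formula at level $\ell-2$, with the terms $j$ and $\ell-j$ combined, says that
\[
\sum_jS_{m_1j}S_{m_2j}S_{m_3j}/S_{1j}
\]
is $1$ if $\vec m/\ell\in T$ and $0$ otherwise. Taking $m_3=1$ shows that the square matrix $S$ is orthogonal. The graph has $\kappa$ vertices, so summing over its inner edges gives $\sum_jS_{1j}^{-\kappa}\prod_iS_{m_ij}=W_\ell(\vec m)$.

For $g\geq1$, choose a graph with at most one leg at each vertex. Let $m_0:=p$ if $\ell=2p$, and let $m_0$ be the odd one of $(p\pm1)/2$ if $\ell=p$. Then $(m_0,m_0,m)/\ell\in T$ for every odd $m\in(0,\ell)$. Labeling all inner edges by $m_0$ shows that $W_\ell(\vec m)>0$.
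\end{proof}

\section{The exact range of the correspondence}

In this section we prove Theorems \ref{B} and \ref{C}. In rank two, the invariant of a bundle outside $\Op$ is the last level to which its destabilizing line subbundle descends.

\subsection{Rank two}

\begin{thm}[cf. Theorem \ref{B}, (i)]\label{ranktwo}
Let $n=2$.
\begin{itemize}
\item[(i)] If $\vec a$ is not exceptional, then $\iota$ is an isomorphism for every $\sX$.
\item[(ii)] If $\vec a$ is exceptional, $g\geq1$ and $\sX$ is general, then $\UF(k)\neq\Op(k)$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $E\in\UF(k)\setminus\Op(k)$, and put $M:=V^1$ and $Q:=V/M$. Let $s$ be the largest level to which $M$ descends. Then $s\geq1$ because $E$ is not an oper, and $s<N$ because $E$ is stable. By Lemma \ref{beta}, $\beta_s$ is a nonzero section of $M^{-1}\otimes Q\otimes\Omega^{\otimes p^s}$, which has degree $(p^s-1)\kappa$. Since $\beta_s$ descends to $\fX_s$, its order at each unmarked point is divisible by $p^s$.

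At $x_i$, choose a homogeneous basis $v_1,v_2$ of the completion of $V$ such that $v_1$ generates $Q$. A shift of the grading changes $\theta_{p^s}$ by operators of lower order, and so does not change $\beta_s$. We may thus assume that $v_1$ has degree $0$. Then $v_2$ has degree $-\delta_i$ for some $\delta_i\in\{d_i,q-d_i\}$. The line $M$ has a generator $v$ with
\[
t^{\delta_i}v=t^{\delta_i}v_2-fv_1,\qquad f\in t^{\delta_i}k[[t]].
\]
As $M$ is graded modulo $p^s$, we have $f=\sum_mf_mt^{p^sm}$. Therefore
\[
\theta_{p^s}(t^{\delta_i}v)=-\sum_m mf_mt^{p^sm}v_1 .
\]
Only indices $m\geq\delta_i/p^s$ prime to $p$ contribute. So $\beta_s$ has order $p^sm-\delta_i$ at $x_i$, for some integer $m\geq\lceil\delta_i/p^s\rceil'$. Adding up all the orders, we obtain
\begin{equation}\label{w2}
(p^s-1)\kappa=\sum_i\bigl(p^s\lceil\delta_i/p^s\rceil'-\delta_i\bigr)+p^sw
\end{equation}
with an integer $w\geq0$. This is \eqref{w}, so $\vec a$ is exceptional. For non-exceptional $\vec a$, the open immersion $\iota$ is therefore surjective.

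(ii) Take $s$, $\delta_i$ and $w$ as in \eqref{w}, and put $e_i:=\lceil\delta_i/p^s\rceil'$. Mark $w$ further general points $z_1,\dots,z_w$. By Proposition \ref{count}, the curve $X^{(s)}$ with these $r+w$ points carries a dormant oper of rank two and level $N-s$, with exponents $(0,e_i)$ at $x_i$ and $(0,2)$ at $z_j$. Here exponents are read modulo $p^{N-s}$, and the degree of the determinant is given the required parity.

Pull this oper back along $F^s$. We get an extension $0\to M'\to V'\to Q\to0$ on $X$ with
\[
\deg M'-\deg Q=p^s(\kappa+w).
\]
The bundle $V'$ comes from a parabolic bundle on $X^{(N)}$, with exponents $(0,p^se_i)$ at $x_i$ and $(0,2p^s)$ at $z_j$. The line $M'$ descends to level $s$ but not to level $s+1$.

At each of the $r+w$ points, choose a homogeneous basis $v_1,v_2$ with these exponents, pulled back from $X^{(s)}$. The line of an oper is not an eigenline of the residue, so $v_1$ generates $Q$. Define $V\subset V'$ by the local bases $v_1,t^bv_2$, where $b=p^se_i-\delta_i$ at $x_i$ and $b=2p^s$ at $z_j$. This is a graded subsheaf. Its exponents are $(0,\delta_i)$ at $x_i$ and $(0,0)$ at $z_j$. It thus comes from a parabolic bundle $E$ with no parabolic structure at the $z_j$.

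The map $V\to Q$ is still onto. By \eqref{w2}, its kernel $M$ satisfies
\[
\deg M-\deg Q=p^s(\kappa+w)-\sum_i(p^se_i-\delta_i)-2p^sw=\kappa .
\]
So $E$ is maximally destabilized. Since $M=M'$ generically, $M$ descends to level $s$ and no further. As $s\geq1$, the bundle $E$ is not an oper. As $s<N$, the pull-back of any line subbundle of $E$ differs from $M$ and so maps nontrivially to $Q$. Hence $E$ is stable.

Finally, twist $E$ by a line bundle on $\fX_N$ whose exponent at $x_i$ is $a_i^{[1]}$ if $\delta_i=d_i$, and $a_i^{[2]}$ otherwise. The weights become $\vec a/q$. Since $\deg V\equiv\kappa\pmod 2$ and $c\in\Z$, the underlying degree has the parity of $\deg\cL$. A further twist by a line bundle on $X^{(N)}$ makes the determinant $\cL$.
\end{proof}

\subsection{Unpointed curves}

\begin{thm}[cf. Theorem \ref{B}, (ii)]\label{unpointed}
Let $r=0$, $N\geq2$, $n\leq p$ and $n\mid\deg\cL$. If $p\nmid g-1$, then $\iota$ is an isomorphism. If $p\mid g-1$ and $X$ is general, then $\UF(k)\neq\Op(k)$ and $\UF(k)$ is infinite.
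\end{thm}

\begin{proof}
Here $c\equiv(n-1)(g-1)\pmod p$, so \eqref{res} reads $p\mid m(n-m)(g-1)$. The first assertion follows from Theorem \ref{corr}, (iii).

If $p\mid g-1$, then \eqref{w} with $s=1$ gives $w=\kappa-\kappa/p\in\Z_{\geq0}$. The proof of Theorem \ref{ranktwo}, (ii), yields a bundle $H$ of rank two and degree $0$ on $X^{(N)}$ such that $H_1$ has a line subbundle of degree $(g-1)/p$ not preserved by the canonical connection of $H_1$.

Put $E:=\Sym^{n-1}H$. The induced flag on $E_1$ has successive degree differences $\kappa/p$. So $E$ is maximally destabilized, and it is not an oper because $E_1$ is unstable. The Kodaira--Spencer maps of this flag on $X^{(1)}$ are $1,\dots,n-1$ times that of $H_1$, hence nonzero. By Lemma \ref{stab} applied on $X^{(1)}$, the bundle $E$ is stable. A twist gives it determinant $\cL$, and Theorem \ref{isol} shows that $\UF(k)$ is infinite.
\end{proof}

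\subsection{Proof of Theorem \ref{C}}\label{SScount}
If $\vec a$ is exceptional and $g\geq2$, combine Theorem \ref{ranktwo}, (ii), with Theorem \ref{isol}. If $\vec a$ is not exceptional, then $\UF=\Op$ by Theorem \ref{ranktwo}, (i). This stack is empty when $p$ divides some $d_i$, and otherwise Proposition \ref{count} applies. \qed

\section{Counterexamples at higher level}

This last section gives the three constructions of Theorem \ref{D}.

\subsection{Infinitely many opers under (H)}

\begin{thm}[cf. Theorem \ref{D}, (i)]\label{inf}
Let $n=2$, $N\geq2$, $g\geq2$ and $p\geq8g-1$, and let $X$ be any curve of genus $g$. There are $r=2g+1$ points of $X$ and data $\vec a,\cL$ satisfying \eqref{H} such that $\UF=\Op$ contains a family of pairwise non-isomorphic bundles parametrized by an affine space of dimension at least $g$.
\end{thm}

\begin{proof}
Put $Y:=X^{(1)}$ and $q':=q/p$, and let $\Phi:Y\to X^{(N)}$ be the relative Frobenius morphism. The unpointed curve $X$ carries a dormant $\mathrm{PGL}_2$-oper of level one (cf. \cite[Chapter II, Theorem 2.8]{Moc}, \cite{JP}). So there is a stable bundle $G$ of rank two and degree $0$ on $Y$ such that $F^*G$ is an oper. By Nagata's theorem \cite{Nag}, $G$ has a line subbundle of degree at least $-g/2$. After twisting $G$, we have an extension
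\[
0\to B\to G\to\cO_Y\to0,\qquad b:=-\deg B\in[2,g].
\]
Let $\eta\in H^1(Y,B)$ be its class. Let $M\subset F^*G$ be the oper line, and $Q$ the quotient.

\emph{The marked points.} The map $F^*B\to Q$ has $pb/2+1-g\geq7g$ zeros. They are simple, since $F^*B$ is a horizontal subbundle and the Kodaira--Spencer map vanishes nowhere. The line bundle $B^{-1}\otimes\Omega_{Y/k}$ has degree less than $7g$, and its space of sections has dimension $b+g-1<2g$. We can therefore choose $x_1,\dots,x_{2g}$ among these zeros so that no nonzero section vanishes at all of them. Let $x_{2g+1}$ be another of the zeros.

\emph{The weights.} Put $c_i:=q'-1$ for $i\leq2g$, and $c_{2g+1}:=2g-b$. Then $B(-\sum c_ix_i)$ has degree $-2gq'$. As $\Phi^*$ is surjective on Jacobians, this bundle is $\Phi^*\cL$ for some $\cL$ of degree $-2g$. Put $a_i:=(0,1+pc_i)$. Then $1+pc_i<q$, the residues are $(0,1)$, and $r<\kappa=4g-1<p/2$. So \eqref{H} holds. In rank two, \eqref{res} reads $\sum_i\pm d_i\equiv\kappa\pmod p$, and the same inequalities exclude this. Thus $\UF=\Op$.

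\emph{The family.} We claim that the linear map
\[
\rho:H^1(X^{(N)},\cL)\to H^1(Y,\Phi^*\cL)\to H^1(Y,B)
\]
is onto. By Serre duality and the choice of the points, $H^1(Y,B)$ is spanned by principal parts with a simple pole at one of $x_1,\dots,x_{2g}$. At such a point, let $y$ be a uniformizer of $Y$ and $\sigma$ a generator of $\cL$. Then $y^{1-q'}\sigma$ generates $B$. So the principal part $y^{-q'}\sigma$ of $\cL$ maps to a principal part of $B$ with a simple pole, which proves the claim. It follows that $\rho^{-1}(\eta)$ is an affine space of dimension
\[
(3g-1)-(b+g-1)=2g-b\geq g .
\]

Let $A$ be the line bundle $\cL$ with weights $(1+pc_i)/q$. Then $A_1$ is $B$ with weights $1/p$, and $A_0=(F^*B)(D)$. Each $\xi\in\rho^{-1}(\eta)\subset H^1(\fX_N,A)$ defines an extension
\[
0\to A\to E^\xi\to\cO\to0
\]
with weights $\vec a/q$ and determinant $\cL$. Its pull-back to $\fX_1$ is the extension with class $\eta\in H^1(\fX_1,A_1)=H^1(Y,B)$, which does not depend on $\xi$. Its pull-back to $X$ is
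\[
V=F^*G+(F^*B)(D)=F^*G+M(D)\subset(F^*G)(D),
\]
because $F^*B$ and $M$ have the same fiber at each $x_i$. So $M(D)$ is a subbundle of $V$ with quotient $Q$, and the degrees differ by $2g-2+r$. By Theorem \ref{corr}, $E^\xi$ is an oper and $E_1^\xi$ is stable.

An isomorphism $E^\xi\to E^{\xi'}$ pulls back to an automorphism of this stable bundle on $\fX_1$, that is, to a scalar. It therefore preserves $A$ and acts on $A$ and $\cO$ by the same scalar. Hence $\xi=\xi'$.
\end{proof}

\subsection{A stable bundle under (H) that is not an oper}

\begin{thm}[cf. Theorem \ref{D}, (ii)]\label{three}
Let $p=37$, $N=2$, $n=3$, $(g,r)=(3,4)$, $\deg\cL=-3$ and
\[
a_1=a_2=a_3=(0,334,668),\qquad a_4=(0,371,706).
\]
Then \eqref{H} holds, and $\UF(k)\neq\Op(k)$ for general $\sX$.
\end{thm}

\begin{proof}
We have $q=1369$ and $\kappa=8$. The residues are $(0,1,2)$ three times and $(0,1,3)$, and $9<12<37/3$. So \eqref{H} holds. Moreover $\deg V=-4107+4083=-24$, and $\gr^2,\gr^1,\gr^0$ have degrees $0,-8,-16$.

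By Proposition \ref{count} there is a bundle $B$ of rank two on $\fX_2$, of underlying degree $-3$, that defines an oper with exponents $(a_i^{[2]},a_i^{[3]})$. Then $\cO\oplus B\in\cW'(k)$. Formula \eqref{RR} gives
\[
\chi(B_1,\cO)=\tfrac{24}{37}-4-\bigl(8-\tfrac{13}{37}\bigr)=-11,\qquad
\chi(B,\cO)=\tfrac{24}{1369}-4-\bigl(8-\tfrac{4083}{1369}\bigr)=-9 .
\]
By Proposition \ref{dim}, $\dim\cW'\geq4+11=15$.

We now bound the non-stable locus. If $E\in\cW(k)$ is not stable, it has a line subbundle whose pull-back has degree in $[-8,0]$, or a line quotient whose pull-back has degree in $[-16,-8]$. By \eqref{cong}, this degree is congruent modulo $1369$ to one of the numbers
\[
334j+u,\qquad 0\leq j\leq6,\quad u\in\{0,371,706\}.
\]
All of them lie in $[0,2710]$, and none lies in $[1353,1369]$. So $j=u=0$ and the degree is $0$. Thus $V^2$ descends to a line subbundle of $E$ with degree $0$ and weights $0$.

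The quotient is maximally destabilized, with the weights and degree of $B$. Its data are not resonant, since $\pm1\pm1\pm1\pm2\not\equiv8\pmod{37}$. So it is an oper. By Proposition \ref{count}, such opers with varying determinant form a stack of dimension $g-1=2$, as do the line bundles. The stack of these extensions has dimension $2+2+9=13$, and it maps representably onto the non-stable locus of $\cW$.

Since $13<15$, the stack $\cW'$ has a stable point. A twist gives it determinant $\cL$.
\end{proof}

\begin{rem}
In this example the bundle underlying $E_1$ has degree $-1$. The proof of \cite[Lemma 6.3]{W1} reduces to $N=1$, and the hypothesis that $n$ divides the underlying degree does not survive this reduction.
\end{rem}

\subsection{Infinitely many opers on an unpointed curve}
The polynomials below are a variant of Osserman's family $x^{p+2}+ux^p+x$ of tame maps with fixed ramification \cite{Oss}.

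\begin{thm}[cf. Theorem \ref{D}, (iii)]\label{infzero}
Let $N\geq2$ and $2\leq n\leq p$. Choose $m>0$ prime to $q+1$ with $2m\equiv1\pmod q$, and let $X$ be the unpointed smooth proper model of $y^m=2x^{q+1}-1$. Then $\Op(k)$ is infinite for a suitable $\cL$.
\end{thm}

\begin{proof}
The curve $X$ has genus $(m-1)q/2\geq2$. For $u\in k$, put $f_u:=x^{q+2}+ux^p-x$, so that $df_u=(2x^{q+1}-1)\,dx$. On the $x$-line, $f_u$ has ramification index $2$ at the roots of $2x^{q+1}-1$, index $q+2$ at infinity, and index $1$ elsewhere. The cover $X\to\mathbb P^1$ has index $m$ at these same $q+2$ points and is \'etale elsewhere. So at each $z\in X$ the index of $f_u$ is $1+qk_z$, with $k_z\in\Z_{\geq0}$ independent of $u$.

The line bundle $Q:=f_u^*\cO(\infty)$ is also independent of $u$. Let $H^u\subset F^N_*Q$ be the saturation of the subsheaf generated by $1$ and $f_u$. At $z$, with uniformizer $t$, the pencil $\langle1,f_u\rangle$ has a basis $s_1,s_2$ vanishing to orders $0$ and $1+qk_z$. Then $s_1,\,t^{-qk_z}s_2$ is a local basis of $H^u$, with vanishing orders $0$ and $1$. Hence $F^{N*}H^u$ maps isomorphically to the first jet bundle of $Q$, and is an oper. Moreover $\det H^u=\cO(\sum k_zz)$. As $n\leq p$, the bundles $\Sym^{n-1}H^u$ define opers of rank $n$ with a common determinant $\cL$.

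An isomorphism between the opers for $u$ and $u'$ acts by a scalar on the last quotient $Q^{n-1}$. So the two subsheaves of $F^N_*Q^{n-1}$ coincide. With $K:=k(X)$, this gives $f_{u'}=R(f_u)$ for a polynomial $R$ over $K^q$ of degree less than $p$. Differentiating gives $R'(f_u)=1$. Since $df_u\neq0$, the element $f_u$ has degree $q$ over $K^q$, so $R'=1$. Therefore $(u'-u)x^p\in K^q$. As $dx\neq0$ and $N\geq2$, this forces $u=u'$.
\end{proof}

\begin{rem}\label{pplus}
In the same situation, $\Sym^pH^u\subset F^N_*Q^p$ has at each point a local basis with vanishing orders $0,1,\dots,p$. Its pull-back is thus the bundle of $p$-jets of $Q^p$. Since $p<q$, its dual defines a dormant $\mathrm{GL}_{p+1}^{(N)}$-oper. But the $p$-th powers span a subbundle of $\Sym^pH^u$ of rank two and of the same slope. So this oper does not descend to a stable bundle, and Theorem \ref{A}, (i), fails for $n=p+1$.
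\end{rem}

\end{document}
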